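# A short proof that the Goodwillie polytopes are self-dual and prismatic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivera and Tolosa proved that the Goodwillie polytopes $G_n$ are self-dual, have prisms as facets, are not joins or elongated pyramids for $n\ge3$, and have polynomially recursive face numbers. We give a short, self-contained proof. By minimizing an affine function over $n+1$ boxes, we identify the nonempty proper faces of $G_n$ with words in four letters, ordered letter by letter. Reversing the alphabet is the self-duality, and the other assertions follow in a few lines each.

## 1. Introduction

Let $n\ge1$ and $N=\{2,\dots,n\}$. For $r\in N$ put $\theta_r=(r-1)/n\in(0,1)$. Fix $\epsilon$ with
$$0<\epsilon<\tfrac12,\qquad (n-2)\epsilon<1 .$$
Consider the following $n+1$ boxes in $\mathbb R^n$:
$$
\begin{aligned}
Q_t&=\{x:\ x_1=t,\quad 0\le x_i\le1\ \text{ for } i\in N\} &&(t=0,1),\\
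Q_r&=\{x:\ x_1=\theta_r,\quad x_r=-1,\quad \epsilon\le x_i\le1-\epsilon\ \text{ for } i\in N\setminus\{r\}\} &&(r\in N).
\end{aligned}
$$
The *Goodwillie polytope* is
$$G_n=\operatorname{conv}(Q_0\cup Q_1\cup\dots\cup Q_n),$$
and $G_0$ is a point. We call the vertices of the boxes *corners*. For $n\ge3$ they are exactly the defining points in [2, §3], with the same range of $\epsilon$. For $n=1,2$ we get the segment and the pentagon of [2].

Write $\Delta^k$ for the $k$-simplex, $I^l$ for the $l$-cube, and $f_d$ for the number of $d$-dimensional faces. The main theorem of [2], together with its explicit formula, is as follows.

**Theorem 1** (Rivera–Tolosa [2, Theorem 1]). *The polytope $G_n$ has dimension $n$ and has a realization with integer vertices. Moreover:*

1. *$G_n$ is combinatorially self-dual.*
2. *For $n\ge1$, every facet of $G_n$ is combinatorially equivalent to a prism $\Delta^k\times I^l$ with $k+l=n-1$.*
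3. *For $n\ge3$, $G_n$ is not combinatorially equivalent to a join of two nonempty polytopes or to an elongated pyramid.*
4. *For fixed $d$, the number $f_d(G_n)$ is a polynomially recursive function of $n$. For $0\le d<n$,*
$$f_d(G_n)=2^{n-1}\binom{n+1}{d+1}-2^{n-d-2}\binom{n-1}{d+1}-2^{d-1}\binom{n-1}{d-1}.$$

### Previous work

Rivera and Tolosa introduced these polytopes in [1]. There they described a decomposition into prisms and conjectured self-duality on the basis of computations by Chapoton. The only proof of Theorem 1 that I know of is theirs [2, §§3–6]. It has five stages.

1. It constructs $2^{n-1}$ auxiliary prisms and determines their faces, using a determinant and barycentric coordinates.
2. It shows that these prisms are cells of a regular subdivision and computes their intersections.
3. It derives equations for the outer facets of the prisms, checks them at all corners, and shows that no cell is missing. This gives the facets of $G_n$.
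4. It deduces self-duality from the vertex–facet incidences, and excludes joins by a case analysis with simple polytopes.
5. It classifies all intersections of facets in order to count the faces.

### What is new

The contribution here is the proof. We find all faces and their inclusions in one computation, directly from the definition. We need no auxiliary polytope, subdivision, determinant or list of facets. Since the computation starts from an arbitrary supporting function, no face can be missed.

A *word* is a sequence $w=w_0w_1\dots w_n$ whose letters come from the following posets:

- $w_0,w_1\in\{\mathsf A,\mathsf D\}$, ordered by $\mathsf A<\mathsf D$;
- for $r\in N$, $w_r\in\{\mathsf A,\mathsf B,\mathsf C,\mathsf D\}$, ordered by the zigzag $\mathsf A<\mathsf B>\mathsf C<\mathsf D$, with no other strict relations.

Write $v\le w$ if $v_a\le w_a$ at every position $a$. Let $W_n$ be the poset of words that contain both an $\mathsf A$ and a $\mathsf D$.

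**Proposition 2.** *For $n\ge1$, the poset of nonempty proper faces of $G_n$ is isomorphic to $W_n$. A word with $k+1$ letters $\mathsf D$ and $l$ letters $\mathsf B$ corresponds to a face combinatorially equivalent to $\Delta^k\times I^l$.*

We prove this in Section 2 and deduce Theorem 1 in Section 3. Section 4, which is not needed for Theorem 1, recovers the regular subdivision of [2] from the same computation. The separate result of [2] on bar resolutions (Theorem 2 there) is not treated here.

The words re-encode the face labels that Rivera and Tolosa obtain at the end of their argument [2, §6]. The parity argument for elongated pyramids and the height function in Section 4 are also theirs. Finding faces by minimizing a general affine function is the standard normal-fan method [3, Lecture 7].

## 2. Proof of Proposition 2

### Words and corners

For $i\in N$, call the $i$-th coordinate of a corner *high* if it is $1$ or $1-\epsilon$, and *low* if it is $0$, $\epsilon$ or $-1$. The boxes are disjoint, so we may identify a corner of $Q_a$ with the pair $(a,\delta)$, where $\delta\in\{\text{low},\text{high}\}^N$ records its coordinates. The only restriction on such a pair is that $\delta_a$ is low when $a\in N$. Put
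$$E(\mathsf A)=\{\text{high}\},\qquad E(\mathsf B)=\{\text{low},\text{high}\},\qquad E(\mathsf C)=E(\mathsf D)=\{\text{low}\}.$$
Each word $w$ then defines a set of corners
$$V(w)=\{a: w_a=\mathsf D\}\times\prod_{i\in N}E(w_i).$$
This set is nonempty exactly when $w$ contains a $\mathsf D$.

**Lemma 3.** *Let $v$ and $w$ be words that each contain a $\mathsf D$.*

*(a) $V(v)\subseteq V(w)$ if and only if $v\le w$.*

*(b) Suppose $w$ has $k+1$ letters $\mathsf D$ and $l$ letters $\mathsf B$. Then the words $u\le w$ that contain a $\mathsf D$ form a poset isomorphic to the poset of nonempty faces of $\Delta^k\times I^l$.*

*Proof.* (a) Nonempty products are compared factor by factor. So the inclusion says that $v_a=\mathsf D$ implies $w_a=\mathsf D$, and that $E(v_i)\subseteq E(w_i)$ for $i\in N$. At positions $0,1$, the only change this allows from $v$ to $w$ is $\mathsf A\to\mathsf D$. At positions in $N$ it allows exactly $\mathsf A\to\mathsf B$, $\mathsf C\to\mathsf B$ and $\mathsf C\to\mathsf D$.

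(b) In passing from $w$ down to $u$, the minimal letters $\mathsf A$ and $\mathsf C$ stay. Each $\mathsf B$ stays or becomes $\mathsf A$ or $\mathsf C$, which is the choice of a nonempty face of a segment. Each $\mathsf D$ stays or becomes the unique letter below it, and at least one must stay. This is the choice of a nonempty face of $\Delta^k$. The choices are independent and are ordered componentwise, as are the nonempty faces of a product. ∎

The polytope $G_n$ contains $[0,1]^n$, so it has dimension $n$. Its nonempty proper faces are therefore the nonempty sets $G_n\cap\{g=0\}$, where $g$ is a nonzero affine function with $g\ge0$ on $G_n$. Each face is the convex hull of the corners it contains. We show that the sets of corners arising in this way are exactly the sets $V(w)$ with $w\in W_n$.

### Step 1. Minimize over the boxes

Let $g(x)=b+\sum_{i=1}^n c_ix_i$, and let $m_a$ be the minimum of $g$ on $Q_a$. The minimum of $x\mapsto cx$ is $\min(c,0)$ on $[0,1]$, and it is $\min(c,0)+\epsilon|c|$ on $[\epsilon,1-\epsilon]$. Hence
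$$m_0=b+\sum_{i\in N}\min(c_i,0),\qquad m_1=m_0+c_1 .$$
So the numbers $m_0,m_1,c_2,\dots,c_n$ can be prescribed freely, and they determine $g$. They all vanish exactly when $g=0$. For $r\in N$ put
$$s=\sum_{i\in N}|c_i|,\qquad \mu_r=(1-\theta_r)m_0+\theta_rm_1,\qquad \tau_r=\frac{\mu_r+\epsilon s}{1+\epsilon}. \tag{1}$$
Then
$$
\begin{aligned}
m_r&=b+\theta_rc_1-c_r+\sum_{i\in N\setminus\{r\}}\bigl(\min(c_i,0)+\epsilon|c_i|\bigr)\\
&=\mu_r+\epsilon s-\bigl(c_r+\min(c_r,0)+\epsilon|c_r|\bigr)\\
&=\begin{cases}(1+\epsilon)(\tau_r-c_r)&\text{if }c_r\ge0,\\ (1+\epsilon)\tau_r+(2-\epsilon)|c_r|&\text{if }c_r<0.\end{cases}
\end{aligned}
\tag{2}
$$

### Step 2. Read off a word

Suppose $g\ne0$ and $m_0,m_1\ge0$. At least one of $m_0,m_1,s$ is positive, so every $\tau_r$ is positive. Put $y_r=c_r/\tau_r$. Then $c_r$ has the sign of $y_r$, and by (2), $m_r$ has the sign of $1-y_r$.

Thus $g\ge0$ on $G_n$ if and only if all $y_r\le1$. In that case define the word $w$ of $g$ by this table.

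| letter | $\mathsf A$ | $\mathsf B$ | $\mathsf C$ | $\mathsf D$ |
|---|---|---|---|---|
| position $t=0,1$ | $m_t>0$ | – | – | $m_t=0$ |
| position $r\in N$ | $y_r<0$ | $y_r=0$ | $0<y_r<1$ | $y_r=1$ |

A corner of $Q_a$ is a zero of $g$ exactly when $m_a=0$ and the corner minimizes $g$ on $Q_a$. The first condition says that $w_a=\mathsf D$. The second says that each coordinate $i\in N\setminus\{a\}$ is high if $c_i<0$ and low if $c_i>0$. Therefore **the corners at which $g$ vanishes are exactly those in $V(w)$.**

It remains to see which words occur. With $c_r=y_r\tau_r$, the equation $s=\sum_r|c_r|$ becomes $(1+\epsilon)s=\sum_r|y_r|(\mu_r+\epsilon s)$. Equivalently,
$$\beta s=\sum_{r\in N}|y_r|\,\mu_r,\qquad\text{where}\quad \beta=1+\epsilon-\epsilon\sum_{r\in N}|y_r|. \tag{3}$$
If all $|y_r|\le1$, then $\beta\ge1-(n-2)\epsilon>0$.

### Step 3. The word of a nonempty proper face lies in $W_n$

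The word contains a $\mathsf D$ because $V(w)$ is nonempty. Suppose it contains no $\mathsf A$. Then $m_0=m_1=0$ and $0\le y_r\le1$ for all $r$. So all $\mu_r=0$ and $\beta>0$, and (3) gives $s=0$. Hence $g=0$, a contradiction.

### Step 4. Every word in $W_n$ occurs

Let $w\in W_n$. For $t=0,1$, set $m_t=1$ if $w_t=\mathsf A$ and $m_t=0$ if $w_t=\mathsf D$. Define $\mu_r$ by (1). Set $y_r=-M,\ 0,\ \frac12,\ 1$ according as $w_r=\mathsf A,\mathsf B,\mathsf C,\mathsf D$. We choose $M>0$ and $s\ge0$ so that (3) holds.

- If $(m_0,m_1)\ne(0,0)$, take $M=1$. Then $\beta>0$, and we solve (3) for $s$.
- If $m_0=m_1=0$, then $w$ has an $\mathsf A$ at a position in $N$. So $\beta$ is positive at $M=1$ and decreases linearly in $M$. Take $M$ with $\beta=0$, and take $s=1$. Both sides of (3) vanish.

In both cases one of $m_0,m_1,s$ is positive, so $\tau_r=(\mu_r+\epsilon s)/(1+\epsilon)$ is positive. Put $c_r=y_r\tau_r$. Then (3) says that $\sum_r|c_r|=s$. Hence the affine function $g$ determined by $m_0,m_1,c_2,\dots,c_n$ is nonzero and has exactly the chosen values of $s$, $\tau_r$ and $y_r$. By Step 2 it is nonnegative on $G_n$ and its word is $w$.

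### Conclusion

By Steps 2–4, the corner sets of the nonempty proper faces are exactly the sets $V(w)$ with $w\in W_n$. By Lemma 3(a), the map $w\mapsto\operatorname{conv}V(w)$ is an isomorphism of posets.

Any word below $w\in W_n$ keeps the letters $\mathsf A$ of $w$, so it lies in $W_n$ as soon as it contains a $\mathsf D$. Lemma 3(b) therefore gives the combinatorial type of the face $\operatorname{conv}V(w)$. ∎

## 3. Proof of Theorem 1

The case $n=0$ is trivial, so let $n\ge1$. We have seen that $\dim G_n=n$. By Proposition 2 the combinatorial type does not depend on $\epsilon$. For rational $\epsilon$ all corners are rational, so a dilate of $G_n$ has integer vertices.

**Part 1.** Reverse the alphabet: $\mathsf A\leftrightarrow\mathsf D$ and $\mathsf B\leftrightarrow\mathsf C$. This reverses the order at every position and maps $W_n$ to itself. Exchanging also $\emptyset$ and $G_n$, we obtain an order-reversing involution of the face lattice.

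**Part 2.** This is contained in Proposition 2.

**Part 4.** Call $\mathsf B,\mathsf D$ *upper* letters and $\mathsf A,\mathsf C$ *lower* letters. By Proposition 2, for $0\le d<n$ the $d$-faces correspond to the words of $W_n$ with exactly $d+1$ upper letters. We count all words with $d+1$ upper letters and discard those outside $W_n$.

- There are $\binom{n+1}{d+1}2^{n-1}$ in all. Choose the upper positions, and then one of two letters at each position in $N$.
- There are $\binom{n-1}{d+1}2^{n-d-2}$ with no $\mathsf D$. They begin with $\mathsf{AA}$, their upper letters are all $\mathsf B$, and each of the other $n-d-2$ letters is $\mathsf A$ or $\mathsf C$.
- There are $\binom{n-1}{d-1}2^{d-1}$ with no $\mathsf A$. They begin with $\mathsf{DD}$, their lower letters are all $\mathsf C$, and each of the other $d-1$ letters is $\mathsf B$ or $\mathsf D$.

No word lacks both $\mathsf A$ and $\mathsf D$, so subtraction gives the formula.

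For fixed $d$ and $n>d$, the formula has the form $p(n)2^n+q(n)$, where $p$ and $q$ are polynomials with $\deg p<d+2$ and $\deg q<d$. So for $n>d$ we have $\sum_j a_jf_d(G_{n+j})=0$, where $\sum_j a_jx^j=(x-2)^{d+2}(x-1)^d$. Multiplying by $n(n-1)\cdots(n-d)$ gives a recurrence with polynomial coefficients that holds for all $n\ge0$.

**Part 3.** Let $n\ge3$. By part 4, $f_0(G_n)=(n+3)2^{n-2}$. This number is even and greater than $2^n$.

An elongated pyramid over $P$ is $P\times I$ with a pyramid attached along $P\times\{1\}$. It has $2f_0(P)+1$ vertices, an odd number, so $G_n$ is not one.

By part 2, each facet of $G_n$ has $(k+1)2^l\le2^{k+l}=2^{n-1}$ vertices. Hence two proper faces together contain at most $2^n$ vertices. In a join $P\star P'$ of nonempty polytopes, the two proper faces $P$ and $P'$ contain all the vertices. So $G_n$ is not a join. ∎

## 4. A by-product: the regular subdivision into prisms

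The subdivision on which the proof in [2] rests follows from the same computation. Give the corners of $Q_0$ and $Q_1$ height $h=0$, and give all other corners height $h=1$. By definition, a cell of the induced regular subdivision is the convex hull of the corners where $g+h$ vanishes, for an affine function $g$ with $g+h\ge0$ at all corners.

**Proposition 4** (cf. [2, §4]). *The nonempty cells are the sets $\operatorname{conv}V(w)$, where $w$ is any word containing a $\mathsf D$, and they are ordered as the words are. The maximal cells are indexed by the subsets $S\subseteq N$ and have combinatorial type $\Delta^{|S|+1}\times I^{n-1-|S|}$.*

*Proof.* Repeat Section 2 with $g+h$ in place of $g$. This adds $1$ to $m_r$ for each $r\in N$. So (2) and (3) remain valid once we redefine $\mu_r=1+(1-\theta_r)m_0+\theta_rm_1$.

Now $\tau_r>0$ whenever $m_0,m_1\ge0$, even for $g=0$. Hence Step 2 assigns a word to every $g$ with $g+h\ge0$ at all corners. For the same reason, the choice $M=1$ in Step 4 realizes every word. Lemma 3 gives the order and the combinatorial types.

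The maximal words are those with upper letters only. Such a word has $\mathsf D$ at positions $0$ and $1$ and on some set $S\subseteq N$, and it has $\mathsf B$ on $N\setminus S$. ∎
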